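\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pr}{\partial}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Mass}{\mathbb{M}}
\newcommand{\II}{\mathrm{I}\!\mathrm{I}}
\newcommand{\cur}[1]{[\![#1]\!]}

\title[Short proofs for higher-dimensional helicoids]{Short Proofs of the Stability and Area-Minimizing Property of Higher-Dimensional Helicoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H_k=\{(e^{is}u,s):u\in\R^k,\ s\in\R\}\subset\C^k\times\R$ be the helicoid of dimension $k+1$. Tsai, Tsui, Wan and Wang proved that $H_k$ is stable exactly when $k\geq3$, and that in this range it is area-minimizing exactly when $k$ is even. We give short, self-contained proofs of both theorems.

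The main new ingredient is a single decomposable calibration, built from the function $w_1^2+\cdots+w_k^2+e^{2iz}$, that works for every even $k\geq4$. Its comass is bounded by the arithmetic--geometric mean inequality for three numbers, and no separate quaternionic construction is needed for $H_4$. Stability follows from one completed square and the first two nonzero eigenvalues of the scalar Laplacian on the sphere.
\end{abstract}

\maketitle

\section{Introduction}

Apart from the plane, the helicoid is the only properly embedded, simply connected minimal surface in $\R^3$ \cite{MeeksRosenberg}. It is unstable, as is every complete orientable non-planar minimal surface in $\R^3$, by the theorem of do Carmo--Peng \cite{dCP} and Fischer-Colbrie--Schoen \cite{FCS}.

Its analogues in higher dimension and codimension behave differently. For $k\geq1$, define
\begin{equation}\label{eq:param}
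 X:\R^k\times\R\to\C^k\times\R\cong\R^{2k+1},\qquad X(u,s)=(e^{is}u,\,s),
\end{equation}
and let $H_k$ be the image of $X$, oriented by $(u_1,\ldots,u_k,s)$. It is one of the ruled minimal submanifolds of Barbosa, Dajczer and Jorge \cite{BDJ}, and $k=1$ gives the helicoid of $\R^3$. The purpose of this paper is to give simpler proofs of the two main theorems of Tsai, Tsui, Wan and Wang \cite{TTWW}. The first concerns the second variation.

\begin{theorem}[{\cite[Theorem 1.1]{TTWW}}]\label{thm:stability}
The helicoid $H_k$ is stable for $k\geq3$ and unstable for $k=1,2$.
\end{theorem}

As in \cite{TTWW}, we reduce stability to an inequality for maps $f:\R^k\to\R^k$ and separate radial from spherical derivatives. The argument there splits $f$ into radial and tangential parts, applies the Bochner formula for one-forms, and ends with a sign analysis of several polynomials, in which $k\leq13$ and $k\geq14$ behave differently. We expand the Cartesian components of $f$ in ordinary spherical harmonics instead. Only the mean value of $f$ then contributes a negative term, and one application of the Cauchy--Schwarz inequality absorbs it.

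We call $H_k$ \emph{area-minimizing} if $\Vol(P)\leq\Mass(T)$ whenever $P\subset H_k$ is a compact domain with piecewise smooth boundary and $T$ is a compactly supported integral current with $\pr T=\pr\cur{P}$. Here $\cur P$ is the current of integration over $P$, and $\Mass$ is mass.

\begin{theorem}[{\cite[Theorem 1.2]{TTWW}}]\label{thm:area}
Let $k\geq3$. Then $H_k$ is area-minimizing if and only if $k$ is even.
\end{theorem}

For even $k$, the proof in \cite{TTWW} uses two calibrations in the sense of \cite{HarveyLawson}. The first is modeled on the work of Lawlor \cite{Lawlor} and Kerckhove--Lawlor \cite{KerckhoveLawlor} on the cone of $2\times k$ matrices of rank at most one, and it requires $k\geq6$. The second, for $k=4$, is built from the Kraines form. Its comass estimate, which uses Cayley calibrations, is the most intricate step of that paper.

We replace both forms by one. With coordinates $(w,z)\in\C^k\times\R$, the first calibration of \cite{TTWW} is invariant under translation in $z$, and its angular variable is $\frac12\arg\sum_jw_j^2$. We give up this invariance and use
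\[
 \varphi=\tfrac12\arg\bigl(w_1^2+\cdots+w_k^2+e^{2iz}\bigr).
\]
Rescaling $\operatorname{Re}(e^{-i\varphi}w)$ by an explicit factor gives a multivalued retraction onto $H_k$, which does not increase area when $k\geq4$. When $k$ is even, all of its branches pull the volume form of $H_k$ back to the same form, and this form is the calibration. The method of area-nonincreasing retractions is due to Lawlor \cite{Lawlor}; see \cite{OhnoSakai} for explicit retractions onto cones, and \cite{CJZ} for the recently completed classification of area-minimizing determinantal cones. What is new here is the particular retraction and its estimate.

For odd $k$ we follow the idea of \cite{TTWW}, which is to fill the boundary of one full turn of $H_k$ by vertical segments. The homotopy formula for currents makes the comparison immediate.

No result of \cite{TTWW} is used in the proofs. That paper also contains a Hardy inequality with a larger constant for $k\geq4$, and results on generalized helicoids and entire graphs. These are not needed for the two theorems and are not reproved here.

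Section~\ref{sec:reduction} computes the second variation, and Section~\ref{sec:stable} shows that it is nonnegative for $k\geq3$. Section~\ref{sec:calibration} constructs the calibration for even $k\geq4$, and Section~\ref{sec:odd} gives the competitors for odd $k$. Section~\ref{sec:unstable} exhibits unstable variations of $H_1$ and $H_2$.

\section{Reduction of stability to an inequality on \texorpdfstring{$\R^k$}{Rk}}\label{sec:reduction}

This section repeats the reduction of \cite[Section 2]{TTWW} in the case that we need. Put $h=\sqrt{1+|u|^2}$. The vectors
\[
 X_j=\pr_{u_j}X=(e^{is}e_j,0),\qquad X_s=\pr_sX=(ie^{is}u,1)
\]
are mutually orthogonal, with $|X_j|=1$ and $|X_s|=h$. Thus the volume form of $H_k$ is
\begin{equation}\label{eq:volume}
 d\mu=h\,du_1\wedge\cdots\wedge du_k\wedge ds.
\end{equation}
Moreover, $X_{jl}=0$, $X_{js}=(ie^{is}e_j,0)$, and $X_{ss}=-\sum_ju_jX_j$ is tangent. In particular, $H_k$ is minimal. Stability means that the second variation
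\[
 Q(V,V)=\int_{H_k}\bigl(|\nabla^\perp V|^2-|\langle\II,V\rangle|^2\bigr)\,d\mu
\]
is nonnegative for all compactly supported normal fields $V$.

To a map $f=(f^1,\ldots,f^k)$ with values in $\R^k$ we always associate
\[
 g=u\cdot f,\qquad F=(f,g)\in\R^{k+1}.
\]
For $f:\R^k\to\R^k$, define
\begin{equation}\label{eq:q}
 q[f]=\int_{\R^k}\Bigl(h|\nabla F|^2-\frac{3|f|^2}{h}\Bigr)\,du.
\end{equation}

\begin{proposition}\label{prop:reduction}
The helicoid $H_k$ is stable if and only if $q[f]\geq0$ for all $f\in C_c^\infty(\R^k;\R^k)$.
\end{proposition}

\begin{proof}
The normal fields are exactly the fields $V=(ie^{is}f,-g)$ with $f=f(u,s)\in\R^k$. We have $\langle X_{js},V\rangle=f^j$, so $|\langle\II,V\rangle|^2=2|f|^2/h^2$. Next,
\[
 |\pr_{u_j}V|=|\pr_{u_j}F|,\qquad
 \langle\pr_{u_j}V,X_l\rangle=0,\qquad
 \langle\pr_{u_j}V,X_s\rangle=-f^j,
\]
so the normal part of $\pr_{u_j}V$ has squared length $|\pr_{u_j}F|^2-(f^j)^2/h^2$. Finally, $\pr_sV$ is the sum of the normal vector $(ie^{is}\pr_sf,-\pr_sg)$ and the tangent vector $(-e^{is}f,0)$. Therefore
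\[
 Q(V,V)=\int_\R q[f(\cdot,s)]\,ds+\int_\R\int_{\R^k}\frac{|\pr_sF|^2}{h}\,du\,ds,
\]
and $q\geq0$ implies stability. Conversely, suppose that $q[f_0]<0$, and take $f=\chi(s/L)f_0(u)$ with $0\neq\chi\in C_c^\infty(\R)$. Then $Q(V,V)=L\|\chi\|_{L^2}^2\,q[f_0]+O(L^{-1})$, which is negative for large $L$.
\end{proof}

\section{Stability of \texorpdfstring{$H_k$}{Hk} for \texorpdfstring{$k\geq3$}{k>=3}}\label{sec:stable}

\begin{proposition}\label{prop:hardy}
If $k\geq3$, then $q[f]\geq0$ for all $f\in C_c^\infty(\R^k;\R^k)$. Consequently, $H_k$ is stable.
\end{proposition}

Write $u=r\omega$ with $\omega\in S^{k-1}$, and set
\[
 t=\frac{r^2}{h^2}=\frac{r^2}{1+r^2}.
\]
Let $\nabla_S$ be the gradient on $S^{k-1}$, applied componentwise, and let $(\cdot,\cdot)$ and $\|\cdot\|$ be the $L^2$ inner product and norm for the uniform probability measure on $S^{k-1}$. Recall that $-\Delta_S$ acts on spherical harmonics of degree $\ell$ by the eigenvalue $\ell(\ell+k-2)$. We first prove an estimate on each sphere.

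\begin{lemma}\label{lem:sphere}
Let $k\geq3$ and $r>0$. If $f:S^{k-1}\to\R^k$ is smooth and $g=r\,\omega\cdot f$, then
\[
 \|\nabla_Sf\|^2+\|\nabla_Sg\|^2+t\|g\|^2\geq2t^2\|f\|^2.
\]
\end{lemma}

\begin{proof}
Let $f_\ell$ and $g_\ell$ be the parts of degree $\ell$ in the expansions of $f$ and $g$ in spherical harmonics, and write $m=f_0\in\R^k$ for the mean of $f$. The first two nonzero eigenvalues are $k-1$ and $2k$, and $2t^2\leq2\leq k-1$. Hence it suffices to show that
\begin{equation}\label{eq:mean}
 2t^2|m|^2\leq(k-1+t)\|g_1\|^2+2(k-1)\|f_2\|^2.
\end{equation}
The function $m\cdot\omega$ is a harmonic of degree one, and the components of $Y=(m\cdot\omega)\omega-m/k$ are harmonics of degree two. Their norms are $\|m\cdot\omega\|=|m|/\sqrt k$ and $\|Y\|=|m|\sqrt{k-1}/k$. Pairing $f$ with $m/k=(m\cdot\omega)\omega-Y$ gives
\[
 \frac{|m|^2}{k}=\frac{(g_1,\,m\cdot\omega)}{r}-(f_2,Y),
 \qquad\text{so}\qquad
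 |m|\leq\frac{\sqrt k}{r}\,\|g_1\|+\sqrt{k-1}\,\|f_2\|.
\]
Using $(x+y)^2\leq x^2/(1-t^2)+y^2/t^2$ and $r^{-2}=(1-t)/t$, we obtain
\[
 2t^2|m|^2\leq\frac{2kt}{1+t}\|g_1\|^2+2(k-1)\|f_2\|^2.
\]
Since $\frac{2kt}{1+t}=k-\frac{k}{1+t}(1-t)\leq k-(1-t)$, this proves \eqref{eq:mean}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hardy}]
We complete a square in the radial direction, as in \cite[Section 3]{TTWW}, but apply it to all of $F$ at once. Since $\dv(u/h)=(k-t)/h$, integration by parts gives
\[
 0\leq\int_{\R^k}h\Bigl|\pr_rF+\frac{r}{h^2}F\Bigr|^2du
 =\int_{\R^k}\Bigl(h|\pr_rF|^2-\frac{k-2t}{h}|F|^2\Bigr)du.
\]
For $k\geq3$ we have $(k-2t)|F|^2-3|f|^2\geq g^2-2t|f|^2$. Also $h|\nabla F|^2=h|\pr_rF|^2+|\nabla_SF|^2/(th)$. Therefore
\[
 q[f]\geq\int_{\R^k}\frac{1}{th}\Bigl(|\nabla_Sf|^2+|\nabla_Sg|^2+tg^2-2t^2|f|^2\Bigr)du.
\]
By Lemma~\ref{lem:sphere}, the integral over each sphere $\{|u|=r\}$ is nonnegative. Thus $q[f]\geq0$, and $H_k$ is stable by Proposition~\ref{prop:reduction}.
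\end{proof}

\section{One calibration of \texorpdfstring{$H_k$}{Hk} for all even \texorpdfstring{$k\geq4$}{k>=4}}\label{sec:calibration}

In this section $k\geq4$ is even, and $(w,z)$ denotes a point of $\C^k\times\R$.

\subsection{A retraction adapted to the helicoid}

Define
\[
 G(w,z)=w_1^2+\cdots+w_k^2+e^{2iz},\qquad Z=G^{-1}(0).
\]
At a point of $Z$ we have $w\neq0$, so $0$ is a regular value of $G:\R^{2k+1}\to\C$. On the helicoid,
\begin{equation}\label{eq:G-on-H}
 G(X(u,s))=(1+|u|^2)e^{2is}.
\end{equation}
In particular, $Z$ is disjoint from $H_k$.

Near any point outside $Z$, choose a smooth function $\varphi$ with $G=|G|e^{2i\varphi}$. It is unique up to adding a multiple of $\pi$. Define $a,b\in\R^k$ and $C,S\in\R$ by
\[
 a+ib=e^{-i\varphi}w,\qquad C+iS=e^{2i(z-\varphi)}.
\]
The real and imaginary parts of the equation $|G|=e^{-2i\varphi}G$ are
\begin{equation}\label{eq:relations}
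 |G|=|a|^2-|b|^2+C,\qquad S=-2\,a\cdot b.
\end{equation}
Set
\[
 D=1+|a|^2,\qquad \tau=\frac{|G|}{D},\qquad\varepsilon=1-\tau,\qquad U=\sqrt\tau\,a.
\]
By \eqref{eq:relations},
\begin{equation}\label{eq:epsilon}
 D\varepsilon=|b|^2+1-C,
\end{equation}
so $0<\tau\leq1$ and $0\leq\varepsilon<1$. The retraction is the locally defined map $(w,z)\mapsto X(U,\varphi)$. By \eqref{eq:volume}, it pulls $d\mu$ back to
\begin{equation}\label{eq:xi}
 \xi=\sqrt{1+|U|^2}\;dU_1\wedge\cdots\wedge dU_k\wedge d\varphi.
\end{equation}
Replacing $\varphi$ by $\varphi+\pi$ replaces $U$ by $-U$. As $k$ is even, this leaves \eqref{eq:xi} unchanged. Hence $\xi$ is a well-defined smooth $(k+1)$-form on $\R^{2k+1}\setminus Z$.

\subsection{The comass estimate}

The comass $\|\xi\|_*$ at a point is the largest value of $\xi$ on an orthonormal $(k+1)$-tuple. By Hadamard's inequality, the comass of a wedge product of one-forms is at most the product of their lengths.

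\begin{proposition}\label{prop:calibration}
On $\R^{2k+1}\setminus Z$, the form $\xi$ satisfies:
\begin{enumerate}
\item $d\xi=0$;
\item $\xi|_{H_k}=d\mu$;
\item $\|\xi\|_*\leq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Locally $\xi$ is the pullback of a form of top degree on $H_k$, which gives (1). By \eqref{eq:G-on-H}, along $H_k$ we may take $\varphi=s$. Then $a=u$, $\tau=1$ and $U=u$, which gives (2). We prove (3) in two steps.

\smallskip\noindent\emph{Step 1: Factorization of $\xi$.}
Define real one-forms by $\alpha_j+i\beta_j=e^{-i\varphi}dw_j$. Together with $dz$, they form an orthonormal coframe, and $da_j=\alpha_j+b_j\,d\varphi$. We have
\[
 \tfrac12\,d|G|+i|G|\,d\varphi=\tfrac12e^{-2i\varphi}dG=(a+ib)\cdot(\alpha+i\beta)+i(C+iS)\,dz,
\]
where the dot product is complex bilinear. That is,
\begin{align}
 \tfrac12\,d|G|&=a\cdot\alpha-b\cdot\beta-S\,dz,\label{eq:dG}\\
 D\tau\,d\varphi&=b\cdot\alpha+a\cdot\beta+C\,dz.\label{eq:dphi}
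\end{align}
The action of $SO(k)$ on $w$ is isometric and preserves $G$ and $\xi$. We may therefore work at a point where $a=(\rho,0,\ldots,0)$, so that $D=1+\rho^2$ and $S=-2\rho b_1$.

Write $\equiv$ for equality modulo $d\varphi$ at this point. Differentiating $D\tau=|G|$ and using \eqref{eq:dG} and $dD\equiv2\rho\alpha_1$, we find
\[
 \tfrac12D\,d\tau\equiv\rho\varepsilon\,\alpha_1-b\cdot\beta-S\,dz.
\]
Since $U=\sqrt\tau\,a$ and $D\tau+\rho^2\varepsilon=D-\varepsilon$, it follows that $dU_j\equiv\sqrt\tau\,\alpha_j$ for $j\geq2$, and
\[
 D\sqrt\tau\,dU_1\equiv D\tau\,\alpha_1+\tfrac12\rho D\,d\tau
 \equiv(D-\varepsilon)\alpha_1-\rho\,b\cdot\beta-\rho S\,dz=:\eta_1.
\]
By \eqref{eq:dphi}, the form $D\tau\,d\varphi$ differs from
\[
 \eta_2:=b_1\alpha_1+\rho\beta_1+C\,dz
\]
by a combination of $\alpha_2,\ldots,\alpha_k$. Substituting in \eqref{eq:xi} gives
\[
 \xi=\tau^{(k-4)/2}\,\frac{\sqrt{1+\tau\rho^2}}{D^2}\;
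 \eta_1\wedge\alpha_2\wedge\cdots\wedge\alpha_k\wedge\eta_2.
\]
Because $k\geq4$ and $\tau\leq1$, we conclude that
\begin{equation}\label{eq:three}
 \|\xi\|_*^2\leq\frac{1+\tau\rho^2}{D}\cdot\frac{|\eta_1|^2}{D^2}\cdot\frac{|\eta_2|^2}{D}.
\end{equation}

\smallskip\noindent\emph{Step 2: The three factors have sum at most $3$.}
By \eqref{eq:epsilon}, $|b|^2\leq D\varepsilon$. Since $S^2=(1+C)(1-C)\leq2(1-C)$, the same identity gives
\[
 Db_1^2=b_1^2+\tfrac14S^2\leq|b|^2+1-C=D\varepsilon,
\]
so $b_1^2\leq\varepsilon$. Using also $0<D-\varepsilon\leq D$ and $\rho^2\leq D$, we obtain
\begin{alignat*}{2}
 \frac{1+\tau\rho^2}{D}&=\frac{D-\rho^2\varepsilon}{D}&&=1-\frac{\rho^2\varepsilon}{D},\\
 \frac{|\eta_1|^2}{D^2}&=\frac{(D-\varepsilon)^2+\rho^2|b|^2+\rho^2S^2}{D^2}&&\leq1+\frac{-\varepsilon+\rho^2\varepsilon+S^2}{D},\\
 \frac{|\eta_2|^2}{D}&=\frac{b_1^2+D-S^2}{D}&&\leq1+\frac{\varepsilon-S^2}{D}.
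\end{alignat*}
The right-hand sides add up to $3$. By the arithmetic--geometric mean inequality, the product in \eqref{eq:three} is at most $1$.
\end{proof}

\subsection{Closedness across \texorpdfstring{$Z$}{Z} and area minimization}

It remains to remove the singular set. We use the standard cutoff and mollification argument, as in \cite[Section 4.3]{TTWW}.

\begin{theorem}\label{thm:even}
If $k\geq4$ is even, then $H_k$ is area-minimizing.
\end{theorem}

\begin{proof}
The form $\xi$ is bounded and is defined almost everywhere. We claim that it is distributionally closed on $\R^{2k+1}$. Let $\zeta$ be a smooth compactly supported $(k-1)$-form. Put $\chi_\delta=\chi(|G|/\delta)$, where $\chi$ is smooth, equal to $0$ on $[0,1]$ and equal to $1$ on $[2,\infty)$. Since $0$ is a regular value of $G$, the set $\spt\zeta\cap\{|G|\leq2\delta\}$ has volume $O(\delta^2)$, and on this set $|d\chi_\delta|=O(\delta^{-1})$. Stokes' theorem, applied to the smooth form $\chi_\delta\,\xi\wedge\zeta$, gives
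\[
 \Bigl|\int\chi_\delta\,\xi\wedge d\zeta\Bigr|=\Bigl|\int d\chi_\delta\wedge\xi\wedge\zeta\Bigr|=O(\delta).
\]
Letting $\delta\to0$ proves the claim.

Let $\xi_\delta$ be the convolution of $\xi$ with a standard nonnegative mollifier. Then $\xi_\delta$ is smooth and closed on $\R^{2k+1}$, hence exact, and $\|\xi_\delta\|_*\leq1$. Since $H_k\cap Z=\varnothing$, we have $\xi_\delta\to\xi$ uniformly on compact subsets of $H_k$. If $P\subset H_k$ is a compact domain and $T$ is a compactly supported integral current with $\pr T=\pr\cur P$, then
\[
 \Vol(P)=\int_P\xi=\lim_{\delta\to0}\int_P\xi_\delta=\lim_{\delta\to0}T(\xi_\delta)\leq\Mass(T).\qedhere
\]
\end{proof}

\begin{remark}
The local isometry $(w,z)\mapsto(w,e^{iz})\in\C^{k+1}$ sends $X(u,s)$ to $e^{is}(u,1)$, which lies on the cone of real $2\times(k+1)$ matrices of rank at most one. The function $G$ is the standard complex quadratic form of $\C^{k+1}$ evaluated at $(w,e^{iz})$. This is the origin of the term $e^{2iz}$. The parity of $k$ was used only to make $\xi$ single-valued, and the bound $k\geq4$ only to discard the factor $\tau^{(k-4)/2}$.
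\end{remark}

\section{Competitors for \texorpdfstring{$H_k$}{Hk} with odd \texorpdfstring{$k$}{k}}\label{sec:odd}

\begin{theorem}\label{thm:odd}
For every odd $k$, the helicoid $H_k$ fails to be area-minimizing.
\end{theorem}

\begin{proof}
As in \cite[Section 6]{TTWW}, consider $P_R=X(B_R\times[0,2\pi])$, where $B_R\subset\R^k$ is the closed ball of radius $R$ about the origin. Put $\Gamma=\pr\cur{P_R}$. By \eqref{eq:volume},
\[
 \Vol(P_R)\geq2\pi\int_{B_R}|u|\,du=c\,R^{k+1}
\]
with $c=c(k)>0$, whereas
\[
 \Mass(\Gamma)=2\Vol(B_R)+2\pi\sqrt{1+R^2}\,\Vol(\pr B_R)=O(R^k)\qquad\text{as }R\to\infty.
\]

Let $p(w,z)=(w,0)$. The map $(u,s)\mapsto(-u,s+\pi)$ carries $B_R\times[0,\pi]$ onto $B_R\times[\pi,2\pi]$ and leaves $p\circ X$ unchanged. It reverses orientation because $k$ is odd. The two halves of $P_R$ therefore cancel under $p$, so $p_\#\cur{P_R}=0$ and $p_\#\Gamma=0$.

Define $\Phi(\sigma,w,z)=(w,\sigma z)$ and $T=\Phi_\#(\cur{[0,1]}\times\Gamma)$. This is a compactly supported integral current. As $\pr\Gamma=0$, the homotopy formula \cite[\S26]{Simon} gives
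\[
 \pr T=\Gamma-p_\#\Gamma=\Gamma.
\]
Each map $\Phi(\sigma,\cdot)$ is $1$-Lipschitz, and $|\pr_\sigma\Phi|=|z|\leq2\pi$ on $\spt\Gamma$. Hence $\Mass(T)\leq2\pi\Mass(\Gamma)=O(R^k)$, which is less than $\Vol(P_R)$ for large $R$.
\end{proof}

Theorem~\ref{thm:area} follows from Theorems~\ref{thm:even} and~\ref{thm:odd}.

\section{Unstable perturbations of \texorpdfstring{$H_1$ and $H_2$}{H1 and H2}}\label{sec:unstable}

\begin{proposition}\label{prop:unstable}
The helicoids $H_1$ and $H_2$ are unstable.
\end{proposition}

\begin{proof}
For $k=1$, take $f=h^{-2}$. Then $F=h^{-2}(1,u)$ and $|F'|^2=h^{-4}$, so
\[
 q[f]=\int_\R\bigl(h^{-3}-3h^{-5}\bigr)\,du=2-4<0.
\]
For $k=2$, take $f=h^{-2}(-u_2,u_1)$. Then $g=0$, $|f|=rh^{-2}$, and
\[
 |\nabla F|^2=(1-r^2)^2h^{-8}+h^{-4}<2h^{-4}\qquad\text{for }r>0.
\]
Since $r\,dr=h\,dh$,
\[
 q[f]<\int_{\R^2}\bigl(2h^{-3}-3r^2h^{-5}\bigr)\,du=2\pi\int_1^\infty\bigl(3h^{-4}-h^{-2}\bigr)\,dh=0.
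\]

In both cases $|F|\leq h^{-1}$ and $|\nabla F|\leq2h^{-2}$. Choose $\chi\in C_c^\infty(\R^k)$ equal to $1$ near the origin, and put $f_R=\chi(u/R)f$ for $R\geq1$. The integrand of $q[f_R]$ is bounded in absolute value by a multiple of $h^{-3}$, uniformly in $R$, and $h^{-3}$ is integrable for $k\leq2$. By dominated convergence, $q[f_R]\to q[f]<0$. Proposition~\ref{prop:reduction} now gives instability.
\end{proof}

Theorem~\ref{thm:stability} follows from Propositions~\ref{prop:hardy} and~\ref{prop:unstable}.

\begin{thebibliography}{99}

\bibitem{BDJ}
J.~L.~M. Barbosa, M. Dajczer, and L.~P.~M. Jorge,
\newblock Minimal ruled submanifolds in spaces of constant curvature,
\newblock \emph{Indiana Univ. Math. J.} \textbf{33} (1984), 531--547.

\bibitem{CJZ}
H. Cui, X. Jiao, and H. Zhu,
\newblock Real determinantal and Segre varieties: stability and area minimization,
\newblock arXiv:2611.23980 (2026).

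\bibitem{dCP}
M.~P. do Carmo and C.~K. Peng,
\newblock Stable complete minimal surfaces in $\R^3$ are planes,
\newblock \emph{Bull. Amer. Math. Soc. (N.S.)} \textbf{1} (1979), 903--906.

\bibitem{FCS}
D. Fischer-Colbrie and R. Schoen,
\newblock The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature,
\newblock \emph{Comm. Pure Appl. Math.} \textbf{33} (1980), 199--211.

\bibitem{HarveyLawson}
R. Harvey and H.~B. Lawson, Jr.,
\newblock Calibrated geometries,
\newblock \emph{Acta Math.} \textbf{148} (1982), 47--157.

\bibitem{KerckhoveLawlor}
M. Kerckhove and G.~R. Lawlor,
\newblock A family of stratified area-minimizing cones,
\newblock \emph{Duke Math. J.} \textbf{96} (1999), 401--424.

\bibitem{Lawlor}
G.~R. Lawlor,
\newblock A sufficient criterion for a cone to be area-minimizing,
\newblock \emph{Mem. Amer. Math. Soc.} \textbf{91} (1991), no.~446.

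\bibitem{MeeksRosenberg}
W.~H. Meeks III and H. Rosenberg,
\newblock The uniqueness of the helicoid,
\newblock \emph{Ann. of Math. (2)} \textbf{161} (2005), 727--758.

\bibitem{OhnoSakai}
S. Ohno and T. Sakai,
\newblock Area-minimizing cones over minimal embeddings of R-spaces,
\newblock arXiv:1507.02006 (2015).

\bibitem{Simon}
L. Simon,
\newblock \emph{Lectures on Geometric Measure Theory},
\newblock Proc. Centre Math. Anal. Austral. Nat. Univ., vol.~3, Canberra, 1983.

\bibitem{TTWW}
C.-J. Tsai, M.-P. Tsui, J. Wan, and M.-T. Wang,
\newblock Stability and area-minimizing property of higher-dimensional helicoids,
\newblock arXiv:2609.11481 (2026).

\end{thebibliography}
\end{document}
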